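\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\seg}{\mathtt{segment}}
\newcommand{\col}{\mathtt{color}}
\newcommand{\opends}{\mathtt{ends}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\bwname}{\textsc{Bandwidth}}
\newcommand{\distname}{\textsc{Distortion}}

\title{Bandwidth and Distortion Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan and Pilipczuk showed that the \bwname{} and \distname{} problems can be
solved in $O(9.363^n)$ time and polynomial space, and in $O(4.383^n)$ time if
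exponential space is allowed. We give a short, self-contained proof of these
bounds that treats both problems at once. The bound on the number of states,
which is the long part of the original proof, follows from an induction on a
spanning tree with two inequalities and three cases. One shifting step replaces
the recursive decomposition used for \distname{}. As a by-product the constants
drop slightly, to $9.355$ and $4.376$.
\end{abstract}

\section{Introduction}\label{s:intro}

\bwname{} and \distname{} are two NP-hard problems about arranging a graph on a
line. Both have single-exponential exact algorithms, and the fastest of these
rest on a long counting argument.

Let $G=(V,E)$ be a graph with $n$ vertices. In \bwname{} we are also given a
positive integer $b$, and we look for an \emph{ordering}, that is, a bijection
$\pi:V\to\{1,\ldots,n\}$, with $|\pi(u)-\pi(v)|\le b$ for all $uv\in E$.
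In \distname{} we are given a real number $d\ge1$, and we look for an embedding
of the shortest-path metric $d_G$ into the line with distortion at most $d$.
After rescaling, this is a function $\pi:V\to\R$ with
$d_G(u,v)\le|\pi(u)-\pi(v)|\le d\cdot d_G(u,v)$ for all $u,v\in V$.

Feige and Kilian \cite{feige} solved \bwname{} in $O^*(10^n)$ time and
polynomial space. Using exponential space, Cygan and Pilipczuk lowered the time
to $O^*(5^n)$ \cite{cp5}, $O(4.83^n)$ \cite{cp483} and $O^*(20^{n/2})$
\cite{cp20}, and Fomin, Lokshtanov and Saurabh \cite{fls} solved \distname{} in
time $5^{n+o(n)}$. Cygan and Pilipczuk \cite{cp} then obtained, for both
problems, $O(4.383^n)$ time and space, and $O(9.363^n)$ time with polynomial
space. (They note that their analysis also underlies the journal version of
\cite{cp20}.) We know of no later improvement or simplification; see
\cite{cln} for a recent account of work on \bwname{}.

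In this paper we reprove the results of \cite{cp}, with $4.376$ and $9.355$ in
place of $4.383$ and $9.363$ (Theorem~\ref{thm:main}). The proof is simpler in
three ways.
\begin{enumerate}
\item In \cite[Appendix A]{cp} the states are counted by introducing auxiliary
objects called prototypes, solving four recurrences on paths with the help of
two infinite series, and then running an induction over the branching vertices
of a tree. We view a state as the even part of a height function and count in
one half-page induction (Theorem~\ref{thm:count}).
\item Our states record both ends of every segment. One algorithm then serves
both problems, with no exact pushing conditions to maintain and no guessing of
the first vertex of each segment.
\item The number of segments is reduced by one application of Baker's shifting
technique \cite{baker}, with no recursion and no distinction between few and
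many segments.
\end{enumerate}

The outline of the algorithms is not ours. The color order comes from
\cite{cp5}, and the partial assignments of segments from \cite{cp20}. Treating
two neighboring segments as one, and charging a leaf four options, are ideas
from \cite{cp483}. The inequality $y\le2x$ in the proof of
Theorem~\ref{thm:count} plays the role that fixing the branching vertices plays
in \cite{cp}. Remembering the last vertex of each segment and cutting the line
at sparse segments go back to \cite{fls,cp}, and the closing of gaps in
Lemma~\ref{lem:reduce} to \cite{fellows}. Polynomial space is reached as in
\cite{cp}, by one unbalanced split followed by the halving recursion of
\cite{savitch,gs}. We prove everything we use.

Section~\ref{s:height} counts height functions and their traces.
Section~\ref{s:block} gives the two algorithms for a subproblem with
$O(\sqrt n)$ segments. Section~\ref{s:main} reduces \bwname{} and \distname{}
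to this subproblem.

From now on $G$ is connected and $n\ge2$. Nothing is lost, because \bwname{}
can be solved on each component separately and a disconnected graph has no
embedding of finite distortion. We regard a partial function $f$ as a set of
pairs, so $|f|$ is the size of its domain. We put $c=35/8=4.375$.

\section{Height functions}\label{s:height}

Fix a rooted spanning tree $T$ of $G$.

\begin{definition}
A \emph{height function} is a function $h:V\to\{0,1,\ldots,6n-1\}$ with
$|h(u)-h(v)|\le2$ for every edge $uv$ of $T$. Its \emph{trace} is the partial
function $v\mapsto h(v)/2$, defined at the vertices where $h$ is even. For
$X\subseteq V$, its \emph{$X$-trace} is the restriction of the trace to $X$.
\end{definition}

Apart from the range of values, traces are the partial bucket functions of $T$
in the terminology of \cite{cp}. An even height $2s$ will mean ``already placed
in segment $s$'', and an odd height $2s+1$ will mean ``to be placed later in
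segment $s$''.

\begin{lemma}\label{lem:list}
Let $X\subseteq V$. We can test in polynomial time whether a partial function
is an $X$-trace. We can list all $X$-traces, or all height functions with a
given $X$-trace, with polynomial delay and in polynomial space.
\end{lemma}

\begin{proof}
Suppose that each vertex has a list of allowed heights. Going from the leaves
to the root, delete a value from the list of a vertex whenever some child has
no value within distance $2$ of it. A height function respecting the lists
exists iff the list of the root stays nonempty. This gives the test, since
prescribing the trace at a vertex restricts its list to one even value or to
the odd values. For listing, branch on the trace (or the height) at one vertex
after another, and enter only the branches that pass the test.
\end{proof}

\begin{theorem}\label{thm:count}
There are at most $6n\cdot5^n$ height functions. They have at most
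$6n\cdot c^n$ different traces, and hence at most $6n\cdot c^n$ different
$X$-traces for each $X\subseteq V$.
\end{theorem}

\begin{proof}
The first bound holds because the height of a parent leaves at most five
choices for the height of a child.

For the second bound we allow all integers as heights. Let $T_v$ be the subtree
rooted at $v$, and let $t_v$ be its number of vertices. For a finite set
$I\subseteq\Z$, let $N_v(I)$ be the number of traces of those height functions
on $T_v$ that have $h(v)\in I$. Clearly $N_v(I\cup J)\le N_v(I)+N_v(J)$. Put
\[
  a_v=\max_{j\in\Z}N_v(\{j-2,\ldots,j+2\}),\qquad
  a'_v=\max_{j\text{ even}}N_v(\{j-3,\ldots,j+3\}).
\]
Each of these intervals contains at most three even numbers, so
$a_v,a'_v\le4$ if $v$ is a leaf (a vertex with no children).

Now let $v$ have children. With products taken over the children $u$ of $v$, put
\[
  x=\prod_u a_u,\qquad y=\min\Big(\prod_u a'_u,\ 2x\Big).
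\]
Then $N_v(\{j\})\le x$ for every $j$. Moreover, $N_v(\{j-1,j+1\})\le y$ for
every even $j$. Indeed, the bound $2x$ is immediate. The other bound holds
because $v$ is outside the domain of the trace, while each child has its height
in $\{j-3,\ldots,j+3\}$. The interval in the definition of $a_v$ splits into
three singletons and one pair of consecutive odd numbers. The interval in the
definition of $a'_v$ splits into three singletons and two such pairs. Therefore
\begin{equation}\label{eq:rec}
  a_v\le3x+y,\qquad a'_v\le3x+2y.
\end{equation}

We prove by induction that every non-leaf $v$ satisfies
\begin{equation}\label{eq:ind}
  a_v\le16\,c^{\,t_v-2},\qquad a'_v\le22\,c^{\,t_v-2}.
\end{equation}
Write $t=t_v$. Since $4\le c$, every child $u$, leaf or not, has
$a_u\le c^{t_u}$, and every leaf child has $a'_u\le c$. We apply \eqref{eq:rec}
in three cases.
\begin{itemize}
\item \emph{All children are leaves.} Then $x,y\le4c^{t-2}$, so
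$a_v\le16c^{t-2}$ and $a'_v\le20c^{t-2}$.
\item \emph{Exactly one child is not a leaf.} Then $x\le16c^{t-3}$ and
$y\le22c^{t-3}$, so $a_v\le70c^{t-3}$ and $a'_v\le92c^{t-3}$. This suffices,
as $16c=70$ and $22c>92$.
\item \emph{At least two children are not leaves.} Then $x\le16^2c^{t-5}$ and
$y\le2x$, so $a_v\le1280c^{t-5}$ and $a'_v\le1792c^{t-5}$. This suffices, as
$c^3>82$ gives $16c^3>1312$ and $22c^3>1804$.
\end{itemize}
This proves \eqref{eq:ind}. For the root $r$ we get
$N_r(\{0,\ldots,6n-1\})\le6n\cdot a_r\le6n\cdot c^n$.
\end{proof}

\section{Algorithms for a single block}\label{s:block}

\subsection{Preliminaries}

Fix an integer $1\le b\le n^2$ and a metric $\delta$ on $V$. We take
$\delta=d_G$ for \distname{}, and $\delta(u,v)=1$ for all $u\ne v$ for
\bwname{}.

\begin{definition}
A \emph{placement} is a partial function $\pi$ from $V$ to $\Z$. It is
\emph{valid} if all $u,v\in\dom\pi$ satisfy
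\begin{enumerate}
\item[(V1)] $|\pi(u)-\pi(v)|\le b$ whenever $uv\in E$;
\item[(V2)] $|\pi(u)-\pi(v)|\ge\delta(u,v)$.
\end{enumerate}
A \emph{layout} is a valid placement with domain $V$.
\end{definition}

Valid placements are injective. The triangle inequality for $\delta$ gives the
following rule:
\begin{equation}\label{eq:between}
\text{if $\pi(u)\le\pi(w)\le\pi(v)$ and (V2) holds for $u,w$ and for $w,v$,
then it holds for $u,v$.}
\end{equation}

We use the $O(n^3)$ positions $\Pos=\{0,1,\ldots,3n(b+1)-1\}$. Write each
position as $p=(b+1)\cdot\seg(p)+\col(p)$ with $0\le\col(p)\le b$. The positions
with a common value of $\seg$ form a \emph{segment}. In the \emph{color order}
$\prec$, positions are compared first by color and then by segment.

\begin{lemma}[\cite{cp5}]\label{lem:color}
Let $p\prec p'$. Then $|p-p'|\le b$ iff $\seg(p)-\seg(p')\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $s=\seg(p)-\seg(p')$ and $g=\col(p')-\col(p)$, so that $0\le g\le b$ and
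$p-p'=s(b+1)-g$. If $g\ge1$, this number lies in $[-b,b]$ exactly when
$s\in\{0,1\}$. If $g=0$, then $s<0$ and both conditions fail.
\end{proof}

Let $q=\lceil\sqrt n\,\rceil$. An instance of the \emph{block problem} consists
of a valid placement $\sigma:S\to\Pos$, a set $X\subseteq V\setminus S$, and a
union $B\subseteq\Pos$ of at most $2q$ segments. A partial function $\pi$ from
$X$ to $B$ is \emph{good} if $\sigma\cup\pi$ is valid, and it is a
\emph{filling} if also $\dom\pi=X$. The instance is \emph{extendable} if some
layout with values in $\Pos$ extends $\sigma$ and maps $X$ into $B$. An
algorithm \emph{solves} the block problem if it always either returns a filling
or gives up, and it never gives up on an extendable instance.

\subsection{The exponential space algorithm}

We place the vertices of $X$ one at a time, in the color order of their
positions. For an injective placement $\pi$ with values in $B$, let
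$\opends(\pi)$ be its restriction to the leftmost and the rightmost vertex of
each occupied segment.

\begin{definition}
A \emph{state} is a pair $(f,\rho)$, where $f$ is a partial function from $X$
to $\{0,\ldots,3n-1\}$ and $\rho$ places at most $4q$ vertices of $\dom f$ in
$B$. It is \emph{final} if $\dom f=X$. The \emph{state of} a good placement
$\pi$ is $(\seg\circ\pi,\opends(\pi))$.
\end{definition}

Each $f$ occurs in at most $R:=(n|\Pos|+1)^{4q}=n^{O(\sqrt n)}$ states.

\begin{definition}
A pair $(v,p)$ with $v\in X\setminus\dom f$ and $p\in B$ is a \emph{move} from
the state $(f,\rho)$ if
\begin{enumerate}
\item[(a)] every value of $\rho$ precedes $p$ in the color order;
\item[(b)] $f(u)-\seg(p)\in\{0,1\}$ for every $u\in\dom f$ with $uv\in E$;
\item[(c)] $\sigma\cup\rho\cup\{(v,p)\}$ is valid.
\end{enumerate}
The move leads to the state
$\big(f\cup\{(v,\seg(p))\},\ \opends(\rho\cup\{(v,p)\})\big)$.
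A \emph{path} is a sequence of states, each obtained from the previous one by a
move.
\end{definition}

\begin{lemma}\label{lem:move}
Let $\pi$ be good, let $v\in X\setminus\dom\pi$ and $p\in B$, and put
$\pi'=\pi\cup\{(v,p)\}$. Then $(v,p)$ is a move from the state of $\pi$ iff
every value of $\pi$ precedes $p$ and $\pi'$ is good. In that case the move
leads to the state of $\pi'$.
\end{lemma}

\begin{proof}
Let $(f,\rho)$ be the state of $\pi$. The last value of $\pi$ in the color
order is rightmost in its segment, so (a) says that every value of $\pi$
precedes $p$. Assume this holds. If $\pi'$ is good, then (c) is clear and (b)
follows from Lemma~\ref{lem:color}.

Conversely, assume (b) and (c). We have to check only the pairs that contain
$v$. Condition (c) covers the pairs $u,v$ with $u\in S$, so let $u\in\dom\pi$.
Condition (b) and Lemma~\ref{lem:color} give (V1). By (a), the position $p$ is
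either outside the segment of $\pi(u)$ or to the right of all its occupied
positions. Hence the leftmost or the rightmost vertex $w$ of that segment lies
between $\pi(u)$ and $p$, possibly with $w=u$. Now (V2) holds for $u,w$ because
$\pi$ is good, and for $w,v$ by (c). By \eqref{eq:between} it holds for $u,v$.

The last claim holds because $\opends(\pi')=\opends(\rho\cup\{(v,p)\})$.
\end{proof}

\begin{lemma}\label{lem:path}
\leavevmode
\begin{enumerate}
\item The moves of any path from $(\emptyset,\emptyset)$ to a final state form
a filling.
\item If the instance is extendable, then there are a path
$(f_i,\rho_i)_{i=0}^{|X|}$ from $(\emptyset,\emptyset)$ to a final state and
height functions $h_0,\ldots,h_{|X|}$ such that, for every $i$, the $X$-trace
of $h_i$ is $f_i$ and $\lfloor h_i/2\rfloor$ equals $f_{|X|}$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:move} by induction. For part 2, let $\pi$ be
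a layout that shows extendability. List $X$ as $v_1,\ldots,v_{|X|}$ in the color
order of the positions, and let $(f_i,\rho_i)$ be the state of $\pi$ restricted
to $\{v_1,\ldots,v_i\}$. These states form a path by Lemma~\ref{lem:move}. For
all $v\in V$ define
\[
  h_i(v)=\begin{cases}
    2\,\seg(\pi(v))   & \text{if $i\ge1$ and $\pi(v)\preceq\pi(v_i)$,}\\
    2\,\seg(\pi(v))+1 & \text{otherwise.}
  \end{cases}
\]
Consider an edge $uv$ with $\pi(u)\prec\pi(v)$. By Lemma~\ref{lem:color},
$s=\seg(\pi(u))-\seg(\pi(v))$ is $0$ or $1$. If $h_i(v)$ is even then so is
$h_i(u)$, and therefore $h_i(u)-h_i(v)$ is $2s$ or $2s-1$. Thus $h_i$ is a
height function. The two stated properties hold by its definition.
\end{proof}

\begin{theorem}\label{thm:exp}
The block problem can be solved in $c^n2^{o(n)}$ time and space.
\end{theorem}

\begin{proof}
Search for a final state from $(\emptyset,\emptyset)$, keeping the visited
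states in a search tree and entering a state $(f,\rho)$ only if $f$ is an
$X$-trace. This is correct by Lemma~\ref{lem:path}. By Theorem~\ref{thm:count}
we enter at most $6n\,c^nR$ states, and by Lemma~\ref{lem:list} each takes
polynomial time.
\end{proof}

\subsection{The polynomial space algorithm}

\begin{lemma}\label{lem:halve}
Let $(f,\rho)$ and $(f',\rho')$ be states with $f\subseteq f'$, and let
$m=|f'|-|f|$. In time $4^m2^{o(n)}$ and polynomial space we can find a path from
the first state to the second, or report that there is none.
\end{lemma}

\begin{proof}
Such a path has exactly $m$ moves, and the case $m\le1$ is checked directly.
Otherwise try every middle state $(g,\tau)$ with $f\subseteq g\subseteq f'$ and
$|g|=|f|+\lfloor m/2\rfloor$, and recurse on both halves. There are at most
$2^mR$ middle states. The recursion has depth $O(\log n)$, and a call at depth
$i$ makes at most $2R\cdot2^{\lceil m/2^i\rceil}$ further calls. The total time
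is therefore $2^{m+m/2+m/4+\cdots}R^{O(\log n)}=4^m2^{O(\sqrt n\log^2n)}$.
\end{proof}

\begin{theorem}\label{thm:poly}
The block problem can be solved in $(20c)^{n/2}2^{o(n)}$ time and polynomial
space.
\end{theorem}

\begin{proof}
Define $\alpha\in(0,1)$ by $16^\alpha=20/c$, so that
$c\cdot4^\alpha=5\cdot4^{1-\alpha}=\sqrt{20c}$. Let
$k=\lfloor\alpha|X|\rfloor$. For every state $(f,\rho)$ in which $f$ is an
$X$-trace of size $k$, do the following.
\begin{enumerate}
\item Look for a path from $(\emptyset,\emptyset)$ to $(f,\rho)$.
\item For every height function $h$ with $X$-trace $f$, let $f'$ be the
restriction of $\lfloor h/2\rfloor$ to $X$. For every state $(f',\rho')$, look
for a path from $(f,\rho)$ to $(f',\rho')$.
\end{enumerate}
If both steps succeed for some $(f,\rho)$, return the moves of the joined path.
The loops use Lemma~\ref{lem:list} and the searches use Lemma~\ref{lem:halve},
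so the space is polynomial. By Lemma~\ref{lem:path} the output is a filling, and
on an extendable instance the choice $(f,\rho)=(f_k,\rho_k)$, $h=h_k$ succeeds.

By Theorem~\ref{thm:count}, step 1 makes at most $6n\,c^nR$ searches in total.
Step 2 makes at most $6n\,5^nR^2$, since each $h$ has only one $X$-trace. Hence
the running time is
\[
  \big(c^n4^{\alpha n}+5^n4^{(1-\alpha)n}\big)2^{o(n)}=(20c)^{n/2}2^{o(n)}.
  \qedhere
\]
\end{proof}

\section{Algorithms for \bwname{} and \distname{}}\label{s:main}

For \bwname{} we may assume that the given $b$ is less than $n$. For
\distname{} we put $b=\min(\lfloor d\rfloor,n^2)$. The metric $\delta$ is the
one chosen in Section~\ref{s:block}.

\begin{lemma}\label{lem:reduce}
An instance of either problem has a solution iff a layout exists, and a layout
can be turned into a solution in polynomial time.
\end{lemma}

\begin{proof}
Let $\pi:V\to\R$ satisfy (V2). To \emph{close the gaps} of $\pi$, keep the order
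of the vertices, put the first one at $1$, and shrink the gap between any two
consecutive vertices $u,v$ to $\delta(u,v)$. No distance grows, (V2) still holds
by \eqref{eq:between}, and all positions become integers between $1$ and $n^2$.

For \bwname{}, a solution is a layout, and closing the gaps of a layout gives a
solution. For \distname{}, closing the gaps of a solution gives a layout.
Conversely, a layout is a solution, as we see by summing (V1) along shortest
paths.
\end{proof}

It remains to cut a layout into blocks. For each $j\ge0$, the positions of
$\Pos$ in segments $2qj$ and $2qj+1$ form a \emph{wall}. The maximal intervals
of $\Pos$ that avoid the walls are the \emph{blocks}. A block consists of fewer
than $2q$ segments. Any two blocks are separated by a wall of $2b+2$ positions.
Thus an edge of length at most $b$ cannot jump over such a wall, and every
position is within distance $b$ of at most one block.

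A \emph{guess} is a valid placement $\sigma:S\to\Pos$ with $1\le|S|\le q+1$.
Given a guess, choose for each component $K$ of $G-S$ a vertex $z\in S$ with a
neighbor in $K$, and assign $K$ to the block within distance $b$ of $\sigma(z)$.
If there is no such block, discard the guess. Let $X_B$ be the union of the
components assigned to the block $B$. Each $(\sigma,X_B,B)$ is an instance of
the block problem.

\begin{lemma}\label{lem:shift}
\leavevmode
\begin{enumerate}
\item If a layout exists, then some guess is not discarded and all its
instances $(\sigma,X_B,B)$ are extendable.
\item If all instances of a guess $\sigma$ have fillings $\pi_B$, then
$\pi=\sigma\cup\bigcup_B\pi_B$ is a layout.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, take a layout whose leftmost position is $0$. As $G$ is connected,
its rightmost position is at most $(n-1)b$. Its translates by $2i(b+1)$, for
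$0\le i<q$, therefore all lie in $\Pos$. Each vertex falls into a wall in
exactly one of them, so some translate $\pi$ has at most $n/q\le q$ vertices in
walls. Let $S$ consist of these vertices together with an arbitrary vertex (so
that $S\ne\emptyset$), and let $\sigma=\pi|_S$. Under $\pi$, a component $K$ of
$G-S$ neither meets nor jumps over a wall, so it lies in one block. This block
is within distance $b$ of $\sigma(z)$, so it is the block to which $K$ is
assigned. Hence $\pi(X_B)\subseteq B$ for every $B$.

For part 2, every edge lies inside some set $S\cup X_B$, so (V1) holds.
Condition (V2) needs checking only for $u\in X_B$ and $v\in X_{B'}$ with
$B\ne B'$. By (V1), a path from $u$ to $v$ in $G$ has a vertex $w$ in a wall
between $B$ and $B'$. Only vertices of $S$ are placed in walls, so $w\in S$.
Thus (V2) holds for $u,w$ and for $w,v$, and \eqref{eq:between} applies.
\end{proof}

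\begin{theorem}\label{thm:main}
Both \bwname{} and \distname{} can be solved deterministically in $O(4.376^n)$
time and space, and also in $O(9.355^n)$ time and polynomial space.
\end{theorem}

\begin{proof}
Go through all $n^{O(\sqrt n)}$ guesses. For each guess that is not discarded,
run the algorithm of Theorem~\ref{thm:exp}, or that of Theorem~\ref{thm:poly},
on each of its at most $3n$ instances. Accept if all instances of some guess
return fillings. By Lemmas~\ref{lem:reduce} and~\ref{lem:shift}, we accept
exactly when a solution exists, and we then obtain one. The running time is
$c^n2^{o(n)}$ in the first case and $(20c)^{n/2}2^{o(n)}$ in the second, where
the space is polynomial. Finally, $c<4.376$ and $20c=87.5<9.355^2$.
\end{proof}

\end{document}
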